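\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newenvironment{claimproof}{\par\noindent\underline{Proof of Claim:}\ }{\hfill$\Diamond$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}

\title{Alexander Polynomials of Sums of Special Tangles are Log-Concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stoimenow conjectured that the absolute values of the coefficients of the Alexander polynomial of an alternating link form a log-concave sequence. We prove this for every Murasugi sum of length two of two special alternating links. More generally, we prove it for links assembled from special alternating tangles and single crossings by any number of Conway sums, subject to one restriction on orientations. The proof attaches to each tangle a polynomial in two variables and shows that it stays inside an explicit self-dual cone. The conjecture for arbitrary alternating links remains open.
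\end{abstract}

\maketitle

\section{Introduction}

Alexander polynomials of alternating links give a family of positive sequences that has been studied since the 1950s; a recent account can be found in \cite{CFHKT}. Let $L$ be an oriented link with a connected alternating diagram. Crowell \cite{Crowell} and Murasugi \cite{Mur58} showed that the coefficients of its Alexander polynomial alternate in sign and have no gaps. Replacing them by their absolute values gives a Laurent polynomial $P_L(q)$ in $q^{1/2}$, which we center so that $P_L(q)=P_L(q^{-1})$. For the closure of the two-strand braid with $n$ crossings we get
\[[n]=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}}.\]

\begin{example}\label{ex:1079}
The knot $10_{79}$ is the closure of the braid $\sigma_1^3\sigma_2^{-2}\sigma_1^2\sigma_2^{-3}$. Its polynomial is $[5]^2+[2]^2[3]^2$, with coefficient sequence $(1,3,7,12,15,12,7,3,1)$.
\end{example}

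Fox \cite{Fox} conjectured that these sequences are trapezoidal: they rise strictly, stay constant and then fall strictly. This paper concerns the following strengthening.

\begin{conj}[Stoimenow \cite{Sto05}]\label{conj}
The coefficients $a_j$ of $P_L$ satisfy $a_j^2\ge a_{j-1}a_{j+1}$ for every alternating link $L$.
\end{conj}

A connected alternating diagram is \emph{special} if all its crossings have the same sign. Every alternating diagram is built from special ones by \emph{Murasugi sums}, which glue two diagrams along a common Seifert circle, one on each side. The \emph{length} of such a sum is the number of maximal runs of crossings of the first summand met along the circle. Sums of length one are connected sums, and they multiply the polynomials.

Fox's conjecture is known for arborescent links by work of Murasugi \cite{Mur85}, and it was recently proved for alternating closed $3$-braids, see \cite{Sta}. Azarpendar, Juh\'asz and K\'alm\'an \cite{AJK} proved it when all the Murasugi sums have length at most two, see also \cite{MSV,CFHKT}. Much less is known about Conjecture \ref{conj}. Stoimenow \cite{Sto16} verified it up to genus four, Banfield \cite{Ban} proved it for two-bridge links, and Hafner, M\'esz\'aros and Vidinas \cite{HMV} proved it for special alternating links. According to \cite{Sta}, the closures of the braids $\sigma_1^{a}\sigma_2^{-b}\sigma_1^{c}\sigma_2^{-d}$ are treated in a preprint of Eriksson \cite{Er}. These are sums of length two of two torus links. We show that the two summands can be arbitrary.

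\begin{thm}\label{thm:two}
If $L$ has an alternating diagram that is a Murasugi sum of length at most two of two special alternating diagrams, then $P_L$ is log-concave.
\end{thm}

This is a case of a more general result, which we state in terms of tangles. For us a \emph{tangle} is the part of an oriented link projection that lies in a square, with four ends at the corners. It is \emph{antiparallel} if the ends point alternately in and out as we go around the square, and \emph{parallel} otherwise, see Figure \ref{fig}. An antiparallel tangle is \emph{special} if all its crossings have the same sign when it is made alternating. The \emph{sum} $T+T'$ is formed by placing $T'$ to the right of $T$ and joining the two pairs of neighboring ends, whose orientations must match.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.75,thick]
\draw (-.5,-.5) rectangle (.5,.5);
\draw[->] (-1,1)--(-.5,.5); \draw[->] (.5,.5)--(1,1);
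\draw[->] (1,-1)--(.5,-.5); \draw[->] (-.5,-.5)--(-1,-1);
\begin{scope}[xshift=4.5cm]
\draw (-.5,-.5) rectangle (.5,.5);
\draw[->] (-.5,.5)--(-1,1); \draw[->] (.5,.5)--(1,1);
\draw[->] (1,-1)--(.5,-.5); \draw[->] (-1,-1)--(-.5,-.5);
\end{scope}
\begin{scope}[xshift=9cm]
\draw (1.2,-.6) rectangle (2.2,.6); \node at (1.7,0) {$T$};
\draw[->,rounded corners] (-1,-1)--(.6,.6)--(1.2,.6);
\draw[->,rounded corners] (1.2,-.6)--(.6,-.6)--(-1,1);
\draw[->] (2.2,.6)--(2.6,1); \draw[->] (2.6,-1)--(2.2,-.6);
\end{scope}
\end{tikzpicture}
\caption{An antiparallel tangle (left), an upward parallel tangle (middle) and a bead (right).}\label{fig}
\end{figure}

\begin{defn}\label{def:adm}
The \emph{admissible} tangles form the smallest class that contains all single crossings and all special antiparallel tangles, is closed under rotations of the square, and contains the sum $T+T'$ of two of its members in each of the following cases:
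\begin{enumerate}
\item[(a)] $T$ and $T'$ are both antiparallel;
\item[(b)] the two strands joining $T$ and $T'$ run in the same direction;
\item[(c)] $T$ or $T'$ is a single crossing.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
If $L$ has a connected alternating diagram whose projection is a closure of an admissible tangle, then $P_L$ is log-concave.
\end{thm}

Rule (c) alone produces all two-bridge links, with every orientation. Rule (a) allows any number of special tangles of both signs, and these need not be arborescent.

The main obstacle is that a Conway sum adds polynomials. A sum of symmetric unimodal sequences with a common center is unimodal, but log-concavity can be lost.

\begin{example}\label{ex:bad}
The polynomial in Example \ref{ex:1079} has the form $N^2+D^2$ with $N$ and $D$ log-concave. The choice $N=[4]$, $D=1$ gives instead the sequence $(1,2,3,5,3,2,1)$, where $3^2<2\cdot5$.
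\end{example}

We therefore need a condition that ties together the polynomials $N$ and $D$ of the two closures of a tangle. Ours asks that $N(x)D(y)$ be a nonnegative combination of certain polynomials that we call \emph{ramps}. We verify it for special tangles by means of Bonnesen's inequality, and then show that all three rules preserve it.

\section{Notation and Terminology}

A \emph{projection} $\Gamma$ is an oriented link diagram on the sphere with the crossing information forgotten. Color its regions black and white in checkerboard fashion, and choose each crossing so that turning the overstrand counterclockwise sweeps out the black corners. The result is alternating, and every connected alternating diagram arises in this way. The other coloring gives the mirror image. Tangles are made alternating by the same rule.

We write $\Delta_\Gamma(t)$ for the Conway-normalized Alexander polynomial of this diagram, and $P_\Gamma(q)$ for the polynomial of absolute values of its coefficients. Both vanish when $\Gamma$ is disconnected. We will use the following classical facts \cite{Crowell,Mur58}.
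\begin{enumerate}
\item[(F1)] The substitution $t^{1/2}=\sqrt{-1}\,q^{1/2}$ turns $\Delta_\Gamma$ into $\varepsilon P_\Gamma$ for a constant $\varepsilon$ with $|\varepsilon|=1$.
\item[(F2)] If $\Gamma$ is connected, with $c$ crossings and $s$ Seifert circles, the exponents occurring in $P_\Gamma$ are exactly $-\beta/2,\,-\beta/2+1,\ldots,\beta/2$, where $\beta=c-s+1$.
\item[(F3)] $P_\Gamma(1)$ is the number of ways to smooth all the crossings, ignoring orientations, so that a single circle remains. For connected $\Gamma$ these smoothings correspond to the spanning trees of a checkerboard graph.
\end{enumerate}

An antiparallel tangle $T$ has two \emph{closures}. We let $N_T$ be the polynomial of the closure that joins the two top ends and the two bottom ends, and $D_T$ the polynomial of the closure that joins the two left ends and the two right ends. A quarter turn exchanges $N_T$ and $D_T$. For a parallel tangle, only one closure respects the orientation.

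\begin{lemma}\label{lem:sub}
Suppose that $\Gamma$ contains an antiparallel tangle $T$. Let $\Gamma_0$ and $\Gamma_\infty$ be obtained by replacing $T$ with two horizontal arcs and with two vertical arcs respectively. Then
\[P_\Gamma=D_T\,P_{\Gamma_0}+N_T\,P_{\Gamma_\infty}.\]
\end{lemma}
\begin{proof}
All five projections inherit a checkerboard coloring from $\Gamma$, and with it the same crossings. The corresponding identity for Alexander polynomials is due to Conway \cite{Conway}: the skein relation reduces $T$ to a combination of the two crossingless tangles, and the two closures of $T$ determine the coefficients. By (F1), our identity holds after each of its three terms is multiplied by a constant of modulus one.

It also holds as written at $q=1$. This follows from (F3) by sorting the smoothings according to how they connect the ends of $T$. We thus have equality in the triangle inequality, so all the nonzero terms carry the same constant.
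\end{proof}

In particular, for antiparallel tangles $T$ and $T'$ we get
\begin{equation}\label{eq:sum}
N_{T+T'}=N_TD_{T'}+D_TN_{T'},\qquad D_{T+T'}=D_TD_{T'}.
\end{equation}

\section{Ramps}

We work with real Laurent polynomials in $x^{1/2}$ and $y^{1/2}$, and a bar denotes the exchange of $x$ and $y$. Let $h_d=x^d+x^{d-1}y+\cdots+y^d$. The polynomials $(xy)^kh_d$, for $k\in\frac12\ZZ$ and $d\ge0$, are linearly independent, and we write $\cS$ for the cone of their nonnegative combinations. It is closed under multiplication, since
\begin{equation}\label{eq:CG}
h_dh_e=\sum_{k=0}^{\min(d,e)}(xy)^kh_{d+e-2k}.
\end{equation}
If the exponents of $P=\sum a_jq^j$ differ from one another by integers, then
\[P(x)P(y)=\sum_{i\le j}(a_ia_j-a_{i-1}a_{j+1})\,(xy)^ih_{j-i}.\]
This gives a standard criterion: a nonnegative sequence $(a_j)$ is log-concave without internal zeros exactly when $P(x)P(y)\in\cS$.

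For $d\ge1$, define the \emph{ramps}
\[\xi_d=x^{1/2}\,\partial_xh_d,\qquad \bar\xi_d=y^{1/2}\,\partial_yh_d.\]
Each has the coefficients $1,2,\ldots,d$. Let $\cR$ be the set of combinations of ramps with coefficients in $\cS$.

\begin{defn}
An antiparallel tangle $T$ is \emph{good} if
\[N_T(x)N_T(y)\in\cS,\qquad D_T(x)D_T(y)\in\cS,\qquad N_T(x)D_T(y)\in\cR.\]
\end{defn}

As $\cR$ is invariant under the bar, the definition is symmetric in $N_T$ and $D_T$. In particular, rotations of good tangles are good.

\begin{lemma}\label{lem:pair}
For $d,e\ge1$ we have
\begin{align}
\xi_d\bar\xi_e+\bar\xi_d\xi_e&=\sum_{k=1}^{\min(d,e)}k(d+e+1-k)\,(xy)^{k-1/2}h_{d+e-2k},\label{eq:opp}\\
\xi_d\xi_e+\bar\xi_d\bar\xi_e&=\sum_{k=0}^{\min(d,e)-1}(d-k)(e-k)\,(xy)^kh_{d+e-1-2k}.\label{eq:same}
\end{align}
Consequently $\rho\rho'+\bar\rho\bar\rho'\in\cS$ for all $\rho,\rho'\in\cR$.
\end{lemma}
\begin{proof}
Put $s_{i,j}=(x^{i+1}y^j-x^jy^{i+1})/(x-y)$, so that $s_{i,j}=(xy)^jh_{i-j}$ for $i\ge j$ and $s_{j-1,j}=0$. Consider the operators
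\[\Omega F=\frac{\partial_x\partial_y\big((x-y)F\big)}{x-y},\qquad
\Lambda F=\frac{(x\partial_x^2+y\partial_y^2)\big((x-y)F\big)}{x-y}.\]
They satisfy $\Omega s_{i,j}=(i+1)j\,s_{i-1,j-1}$ and $\Lambda s_{i,j}=(i+1)i\,s_{i-1,j}+j(j-1)\,s_{i,j-1}$. With $f=h_d$ and $g=h_e$, the product rule gives
\[f_xg_y+f_yg_x=\Omega(fg)-f\,\Omega g-g\,\Omega f,\qquad
2(xf_xg_x+yf_yg_y)=\Lambda(fg)-f\Lambda g-g\Lambda f.\]
Since $\Omega f=\Omega g=0$, the first identity and \eqref{eq:CG} yield \eqref{eq:opp}. In the second, the coefficient of $s_{d+e-1-k,k}$ for $k<\min(d,e)$ is
\[(d+e-k+1)(d+e-k)+(k+1)k-d(d+1)-e(e+1)=2(d-k)(e-k).\]
The only other possible index is $k=\min(d,e)$. If $d<e$, its coefficient is $(e+1)e-e(e+1)=0$, and the case $e<d$ is the same. If $d=e$, the polynomial $s_{d-1,d}$ is itself zero. This proves \eqref{eq:same}.
\end{proof}

We next give two ways of recognizing the elements of $\cR$.

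\begin{lemma}\label{lem:chord}
Let $c=\sum_{j=0}^nc_jx^{n-j}y^j$ and set $c_{-1}=0$. Then $y^{1/2}c$ is a real combination of the polynomials $(xy)^k\xi_d$ and $(xy)^k\bar\xi_d$. It lies in $\cR$ provided that $c_n\ge0$ and, for $-1\le i\le j-2$,
\begin{align*}
(j-i)\,c_{j-1}&\ge(j-i-1)\,c_j+c_i&&\text{whenever } i+j=n \text{ and } i\ge0,\\
(j-i)\,c_{i+1}&\ge(j-i-1)\,c_i+c_j&&\text{whenever } i+j=n-1.
\end{align*}
\end{lemma}
\begin{proof}
List the integers from $-1$ to $n$ from the outside in:
\[(z_0,z_1,\ldots,z_{n+1})=(-1,\,n,\,0,\,n-1,\,1,\ldots).\]
For $1\le s\le n+1$, let $r_s(j)=|j-z_{s-1}|$ on the closed interval between $z_{s-1}$ and $z_s$, and let $r_s(j)=0$ elsewhere. Then $r_{2k+1}$ is the coefficient sequence of $(xy)^k\partial_yh_{n-2k+1}$, and $r_{2k+2}$ is that of $(xy)^kx\,\partial_xh_{n-2k}$. After multiplication by $y^{1/2}$, each of these is a ramp times a power of $(xy)^{1/2}$.

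We have $r_s(z_s)>0$ and $r_s(z_t)=0$ for $t<s$, so there is a unique expansion $c=\sum b_sr_s$. Here $b_1=c_n/(n+1)$. For $s\ge2$, the partial sum $\sum_{t<s}b_tr_t$ is affine between $z_{s-2}$ and $z_{s-1}$, and it agrees with $c$ at these two points. Hence $b_s\ge0$ exactly when the value of $c$ at $z_s$ lies on or above the chord through its values at $z_{s-2}$ and $z_{s-1}$. These are the stated inequalities.
\end{proof}

\begin{lemma}\label{lem:dual}
Suppose that every monomial $x^iy^j$ of $\rho$ has $i-j\notin\ZZ$. If $\rho\rho'+\bar\rho\bar\rho'\in\cS$ for all $\rho'\in\cR$, then $\rho\in\cR$.
\end{lemma}
\begin{proof}
Each monomial of $\rho$ is $(xy)^ky^{1/2}$ times an ordinary monomial, for some $k\in\frac12\ZZ$. By Lemma \ref{lem:chord} we can write $\rho=\sum_{k,d}(xy)^k(b_{k,d}\,\xi_d+b'_{k,d}\,\bar\xi_d)$ with real coefficients. Now $h_0$ never occurs in \eqref{eq:same}, and it occurs in \eqref{eq:opp} only when $d=e$. Taking $\rho'=\bar\xi_e$, the coefficient of $(xy)^{k+e-1/2}h_0$ in $\rho\rho'+\bar\rho\bar\rho'$ is therefore $e(e+1)b_{k,e}$. This shows $b_{k,e}\ge0$, and taking $\rho'=\xi_e$ shows $b'_{k,e}\ge0$.
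\end{proof}

\section{An Example}

Before turning to the proofs, we run the method on the knot of Example \ref{ex:1079}. Place an upward twist with three crossings next to a downward twist with two. This is a special antiparallel tangle with $N=[5]$ and $D=[2][3]$. Our knot is a closure of the sum of this tangle and a copy turned through a right angle, so \eqref{eq:sum} gives $P=N^2+D^2$. With $\rho=N(x)D(y)$ we have
\[P(x)P(y)=\big(N(x)N(y)\big)^2+\big(D(x)D(y)\big)^2+(\rho^2+\bar\rho^2).\]
The first two terms are in $\cS$ because $N$ and $D$ are log-concave. For the third, write
\[\rho=(xy)^{-2}y^{1/2}\,(1+x+x^2+x^3+x^4)(1+2y+2y^2+y^3).\]
Table \ref{tab} expands the homogeneous parts of the product of the last two factors in the sequences $r_s$ of Lemma \ref{lem:chord}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||c|l|l||}
\hline
Degree & Coefficients & Expansion\\ \hline\hline
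0 & $(1)$ & $(1)$\\
1 & $(1,2)$ & $(1,2)$\\
2 & $(1,2,2)$ & $\frac23(1,2,3)+\frac16(2,1,0)+\frac12(0,1,0)$\\
3 & $(1,2,2,1)$ & $\frac14(1,2,3,4)+\frac14(3,2,1,0)+\frac12(0,1,2,0)+\frac12(0,1,0,0)$\\
4 & $(1,2,2,1,0)$ & $\frac14(4,3,2,1,0)+\frac14(0,1,2,3,0)+\frac12(0,2,1,0,0)+\frac12(0,0,1,0,0)$\\
5 & $(0,2,2,1,0,0)$ & $\frac23(0,3,2,1,0,0)+\frac16(0,0,1,2,0,0)+\frac12(0,0,1,0,0,0)$\\
6 & $(0,0,2,1,0,0,0)$ & $(0,0,2,1,0,0,0)$\\
7 & $(0,0,0,1,0,0,0,0)$ & $(0,0,0,1,0,0,0,0)$\\ \hline
\end{tabular}
\medskip
\caption{The ramps that make up $N(x)D(y)$ for $N=[5]$ and $D=[2][3]$.}\label{tab}
\end{table}

All the weights are nonnegative, so $\rho\in\cR$. Lemma \ref{lem:pair} gives $\rho^2+\bar\rho^2\in\cS$, and $P$ is log-concave. For the pair in Example \ref{ex:bad}, one homogeneous part of $\rho$ is $x^{3/2}$, which is not in $\cR$.

Lemma \ref{lem:pair} does not extend to longer products of ramps, as $\xi_1^4+\bar\xi_1^4=x^2+y^2\notin\cS$. This is why rules (b) and (c) will need the separate argument of Section \ref{sec:chains}.

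\section{Special Tangles are Good}

Our goal in this section is the base case of the induction.

\begin{thm}\label{thm:special}
Every special antiparallel tangle is good.
\end{thm}

We will express the coefficients of both closures as mixed volumes in one space. Volumes are measured with respect to the ambient lattice. For polytopes in a space of dimension $M$, we write $(K_1\cdots K_M)$ for $M!$ times their mixed volume, and use exponents for repeated entries.

Let $G$ be a connected plane bipartite graph with vertex set $V$ and edge set $E$. Put $n=|E|\ge1$, $k=|V|-2$ and $\beta=n-k-1$. Direct all edges from the first color class to the second, and let $a_e\in\ZZ^V$ be the head of $e$ minus its tail. Fix generic real weights $\omega_e$. For a spanning tree $\tau$ and an edge $e\notin\tau$, write $a_e=\sum_{f\in\tau}c_fa_f$, and put $e$ in the set $\Ext(\tau)$ if $\omega_e>\sum_{f\in\tau}c_f\omega_f$.

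\begin{thm}[K\'alm\'an, M\'esz\'aros and Postnikov \cite{KMP}, building on \cite{MS}]\label{thm:KMP}
If $\Gamma$ is the special projection whose Seifert graph is $G$, then $P_\Gamma(q)=q^{-\beta/2}\sum_\tau q^{|\Ext(\tau)|}$, where $\tau$ runs over the spanning trees of $G$.
\end{thm}

Gao and Yuan \cite{GY} used mixed volumes and the Alexandrov--Fenchel inequality to prove that such sums are log-concave. The idea of the next lemma is theirs, and we include a proof of the form we need.

Call the sum of the coordinates over the second color class the \emph{level} of a vector, so that each $a_e$ has level one. Let $H$ be the lattice of vectors in $\ZZ^V$ with coordinate sum zero and level zero. It has rank $k$. Fix an edge $e_0$ and define
\[A=\operatorname{conv}\{(\mathbf{1}_e,\,0):e\in E\},\qquad B=\operatorname{conv}\{(\mathbf{1}_e,\,a_e-a_{e_0}):e\in E\}.\]
These are lattice simplices in the affine hyperplane of $\RR^E\times H_\RR$ on which the first $n$ coordinates sum to one. This hyperplane has dimension $n-1+k$.

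\begin{lemma}\label{lem:mv}
For $0\le j\le n-1$, the number of spanning trees with $|\Ext(\tau)|=j$ is $(A^{n-1-j}B^{k+j})$.
\end{lemma}
\begin{proof}
For $\lambda,\mu>0$, the body $\lambda A+\mu B$ consists of the points $\big(z,\sum_e w_e(a_e-a_{e_0})\big)$ with
\[0\le w_e\le z_e,\qquad \sum w_e=\mu,\qquad \sum z_e=\lambda+\mu.\]
Its fiber over $z$ is a translate of the section at level $\mu$ of the zonotope $\sum_e[0,z_ea_e]$. Representing each point of the zonotope by the $w$ that maximizes $\sum\omega_ew_e$ gives the usual tiling by parallelepipeds, one for each spanning tree $\tau$. On the tile of $\tau$ we have $w_e=z_e$ for $e\in\Ext(\tau)$ and $w_e=0$ for the other edges outside $\tau$.

The vectors $a_e$ with $e\in\tau$ form a basis of the lattice of vectors with coordinate sum zero. So the contribution of $\tau$ to the volume is the volume of the set of allowed pairs $(z,(w_e)_{e\in\tau})$. Let $j=|\Ext(\tau)|$, and take as coordinates the $k+1+j$ numbers $w_e$ with $e\in\tau\cup\Ext(\tau)$, together with the $n-j$ numbers $z_e-w_e$ with $e\notin\Ext(\tau)$. They are nonnegative, the first group sums to $\mu$, the second sums to $\lambda$, and there are no other constraints. The contribution is therefore
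\[\frac{\mu^{k+j}}{(k+j)!}\cdot\frac{\lambda^{n-1-j}}{(n-1-j)!},\]
and comparing coefficients finishes the proof.
\end{proof}

The second ingredient is Bonnesen's inequality \cite[\S50]{BF}, \cite[Section 7.7]{Sch}. It says that if two convex bodies $K,K'\subset\RR^m$ have projections of equal volume on some hyperplane, then
\begin{equation}\label{eq:bon}
\vol\big((1-t)K+tK'\big)\ge(1-t)\vol K+t\vol K',\qquad 0\le t\le1.
\end{equation}
We transfer it to mixed volumes through Okounkov bodies. The outcome is a geometric counterpart of the relative isoperimetric inequality of Chen \cite{Chen}.

\begin{prop}\label{prop:bon}
Let $m\ge2$, let $A,B,C_1,\ldots,C_r$ be lattice polytopes in $\RR^{m+r}$, and let $I=[0,u]$ for a primitive lattice vector $u$. Write $\langle\,\cdots\rangle=(\,\cdots C_1\cdots C_r)$. Suppose that $\langle A^{m-1}I\rangle$ and $\langle B^{m-1}I\rangle$ are positive, and define $\theta>0$ by $\theta^{m-1}=\langle A^{m-1}I\rangle/\langle B^{m-1}I\rangle$. Then
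\[m\,\langle AB^{m-1}\rangle\ge(m-1)\,\theta\,\langle B^m\rangle+\theta^{1-m}\langle A^m\rangle.\]
\end{prop}
\begin{proof}
Take a smooth projective complex toric variety $X$ whose fan refines the normal fans of all the polytopes. Each polytope gives a base point free divisor, which we denote by the same letter, and our mixed volumes are the intersection numbers \cite[Section 5.4]{Ful}. Both sides of the inequality are continuous, and they are homogeneous of the same degree in each of $A,B,C_1,\ldots,C_r$. After adding a small rational multiple of an ample class and rescaling, we may assume that these divisors are very ample.

The divisor $I$ is the class of a fiber of the morphism $X\to\mathbb{P}^1$ that extends the character $u$. As $u$ is primitive, a general fiber is smooth and irreducible. Cut $X$ and one such fiber by general members of $|C_1|,\ldots,|C_r|$. By Bertini's theorem we obtain smooth irreducible varieties $Y\supset F$ of dimensions $m$ and $m-1$, and $\mathcal{O}_Y(F)$ is trivial on $F$. The brackets $\langle\,\cdots\rangle$ are now intersection numbers on $Y$, with $F$ in the role of $I$.

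Extend $Y\supset F$ to a full flag of smooth irreducible subvarieties. For an ample divisor $J$ on $Y$, let $O(J)\subset\RR^m$ be its Okounkov body. It is the closed convex hull of the vectors of vanishing orders along the flag of the nonzero sections of $lJ$, divided by $l$, for all $l\ge1$. We have $m!\vol O(J)=\langle J^m\rangle$ by \cite[Theorem A]{LM}. Multiplying sections shows that $O(J)+O(J')\subseteq O(J+J')$, and $O(lJ)=l\,O(J)$.

The projection of $O(J)$ along the first axis is the Okounkov body of $J|_F$. Indeed, a section of $lJ$ that vanishes to order exactly $s$ along $F$ gives a nonzero section of $(lJ-sF)|_F\cong lJ|_F$, which carries the remaining vanishing orders. Conversely, for large $l$ every section of $lJ|_F$ extends to $Y$. The projection therefore has volume $\langle J^{m-1}I\rangle/(m-1)!$.

It follows that \eqref{eq:bon} applies to $O(B)$ and $\theta^{-1}O(A)$. The inclusion above gives $m!\vol\big(\lambda O(B)+\mu O(A)\big)\le\langle(\lambda B+\mu A)^m\rangle$ for positive rational $\lambda,\mu$, and then for all $\lambda,\mu\ge0$ by continuity. Hence
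\[\big\langle\big((1-t)B+t\theta^{-1}A\big)^m\big\rangle\ge(1-t)\langle B^m\rangle+t\,\theta^{-m}\langle A^m\rangle.\]
The two sides agree at $t=0$. Comparing their derivatives there and multiplying by $\theta$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Each closure of a special tangle $T$ is disconnected or special, so $N_T(x)N_T(y)$ and $D_T(x)D_T(y)$ lie in $\cS$ by \cite{HMV}. If a closure is disconnected, then $N_T(x)D_T(y)=0$ and we are done. Assume that both are connected.

The sign of a crossing determines whether its oriented smoothing joins the two black corners or the two white ones. Exchanging the colors if necessary, we may assume that it always joins the white ones. In both closures, the Seifert circles are then the boundaries of the black regions. Two opposite sides of the square meet black regions $v$ and $v'$. One closure keeps these apart and the other merges them. We have $v\ne v'$, as otherwise the second closure would be disconnected. So the two Seifert graphs are a connected bipartite graph $G$ and the graph $G'$ obtained by identifying $v$ and $v'$. Since $G'$ is also bipartite, $v$ and $v'$ lie in the same color class.

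After a quarter turn if necessary, $G$ corresponds to $D_T$ and $G'$ to $N_T$. With $n$, $k$ and $\beta$ taken for $G$, we have $k\ge1$. Write
\[D_T=q^{-\beta/2}\sum_{j=0}^{\beta}\delta_jq^j,\qquad N_T=q^{-(\beta+1)/2}\sum_{j=0}^{\beta+1}\nu_jq^j.\]
The displayed coefficients are positive by (F2), and we set all others equal to zero.

The vector $u=\mathbf{1}_v-\mathbf{1}_{v'}$ is primitive in $H$, and the projection along $(0,u)$ takes the lattice and the simplices $A,B$ of $G$ to those of $G'$. A mixed volume involving the segment $I=[0,(0,u)]$ equals the mixed volume of the projections of the other entries. Lemma \ref{lem:mv} and Theorem \ref{thm:KMP} thus give
\begin{equation}\label{eq:mv}
\delta_j=(A^{n-1-j}B^{k+j}),\qquad \nu_j=(A^{n-1-j}B^{k-1+j}I),\qquad 0\le j\le\beta+1.
\end{equation}

\begin{claim}\label{cl:ineq}
For all integers $i\le j-2$ we have
\[(j-i)\,\nu_{i+1}\delta_{j-1}\ge(j-i-1)\,\nu_i\delta_j+\nu_j\delta_i.\]
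\end{claim}
\begin{claimproof}
The right side vanishes if $i<0$ or $j>\beta+1$. Otherwise, apply Proposition \ref{prop:bon} with $m=j-i$, taking for $C_1,\ldots,C_r$ a list of $n-1-j$ copies of $A$ and $k+i$ copies of $B$. By \eqref{eq:mv} we have $\theta^{m-1}=\nu_{i+1}/\nu_j$, and the proposition reads
\[m\,\delta_{j-1}\ge(m-1)\,\theta\,\delta_j+\frac{\nu_j}{\nu_{i+1}}\,\delta_i.\]
Now $\theta$ is the geometric mean of the ratios $\nu_l/\nu_{l+1}$ for $i<l<j$. As $(\nu_l)$ is log-concave, each of them is at least $\nu_i/\nu_{i+1}$. It remains to multiply by $\nu_{i+1}$.
\end{claimproof}

Apply Claim \ref{cl:ineq} to the pair $(\beta-j,\beta-i)$ and use the symmetries $\delta_l=\delta_{\beta-l}$ and $\nu_l=\nu_{\beta+1-l}$. This gives
\begin{equation}\label{eq:mirror}
(j-i)\,\nu_j\delta_{i+1}\ge(j-i-1)\,\nu_{j+1}\delta_i+\nu_{i+1}\delta_j.
\end{equation}
Finally,
\[N_T(x)D_T(y)=(xy)^{-(\beta+1)/2}\sum_{l\ge0}y^{1/2}\sum_{j=0}^l\nu_{l-j}\delta_j\,x^{l-j}y^j.\]
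For the sequence $c_j=\nu_{l-j}\delta_j$, the two families of inequalities in Lemma \ref{lem:chord} are Claim \ref{cl:ineq} and \eqref{eq:mirror}. Hence $N_T(x)D_T(y)\in\cR$.
\end{proof}

\section{Chains of Beads}\label{sec:chains}

A \emph{bead} is the sum, in either order, of an upward crossing and an antiparallel tangle $T$, as in Figure \ref{fig}. If $T$ consists of two horizontal arcs, the bead is just a crossing. A \emph{chain} is a vertical stack of beads, and it is \emph{good} if the antiparallel tangles in its beads are good. For a chain $C$, let $F_0$ be the polynomial of its closure. Let $F_1$ be the polynomial of the closure of $C$ with one more crossing stacked on top.

\begin{thm}\label{thm:chain}
If $C$ is a good chain, then $F_0(x)F_0(y)\in\cS$, $F_1(x)F_1(y)\in\cS$ and $F_0(x)F_1(y)\in\cR$.
\end{thm}

Here arbitrarily many ramps are multiplied together, and we will control their product by averaging over the unitary group. Call the polynomials $\partial_xh_d$ and $y\,\partial_yh_d$, for $d\ge1$, \emph{slopes}. The case $d=1$ gives the slopes $1$ and $y$. If $\gamma$ is a slope, then $x^{1/2}\gamma\in\cR$, so Lemma \ref{lem:pair} shows that
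\begin{equation}\label{eq:slopes}
\gamma\bar\gamma'+\bar\gamma\gamma'\in\cS\qquad\text{for all slopes }\gamma,\gamma'.
\end{equation}

\begin{lemma}\label{lem:avg}
For any slopes $\gamma_1,\ldots,\gamma_r$ we have $\displaystyle\int_0^1\prod_{i=1}^r\big(p\gamma_i+(1-p)\bar\gamma_i\big)\,dp\in\cS$.
\end{lemma}
\begin{proof}
Let $\pi_d$ be the unitary representation of $U(2)$ on $\operatorname{Sym}^d\mathbb{C}^2$, and let $M=\operatorname{diag}(x,y)\in U(2)$. For a unit vector $w\in\mathbb{C}^2$, put $p=|w_1|^2$. The projection $ww^*$ acts on $\operatorname{Sym}^d\mathbb{C}^2$ as a derivation $W_d$, which is Hermitian with eigenvalues $0,1,\ldots,d$. Its diagonal entry at the monomial of weight $x^iy^{d-i}$ is $ip+(d-i)(1-p)$. Therefore
\begin{align*}
\tr\big((1+W_{d-1})\,\pi_{d-1}(M)\big)&=p\,\partial_xh_d+(1-p)\,\partial_yh_d,\\
\tr\big((d-W_d)\,\pi_d(M)\big)&=p\,y\,\partial_yh_d+(1-p)\,x\,\partial_xh_d.
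\end{align*}
Taking tensor products, we can write the integrand as $\tr(Q(w)\pi(M))$. Here $\pi$ is a tensor product of symmetric powers, $Q(w)$ is positive semidefinite, and $Q(Uw)=\pi(U)Q(w)\pi(U)^{-1}$ for $U\in U(2)$.

When $w$ is uniform on the unit sphere, $p$ is uniform on $[0,1]$. So the integral is $\tr(Q\,\pi(M))$, where the average $Q$ of the operators $Q(w)$ is positive semidefinite and commutes with $\pi$. The eigenspaces of $Q$ are subrepresentations, and their characters are sums of polynomials $(xy)^kh_d$. This proves the lemma.
\end{proof}

Now introduce two more variables $a$ and $b$. Consider all products of factors of the forms $ab$ and $\gamma a+\bar\gamma b$, where $\gamma$ is a slope, including the empty product. Let $\cK$ be the set of their combinations with coefficients in $\cS$. For a polynomial $\Psi(a,b)$ put
\[\square\Psi=\frac{\Psi(1,1)-\Psi(x,1)-\Psi(1,y)+\Psi(x,y)}{(1-x)(1-y)}.\]

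\begin{prop}\label{prop:box}
If $\Psi\in\cK$, then $\square\Psi\in\cS$.
\end{prop}
\begin{proof}
It is enough to treat $\Psi=(ab)^m\ell_1\cdots\ell_r$ with $\ell_i=\gamma_ia+\bar\gamma_ib$. Substitute
\[a=x+u(1-x),\qquad b=y+v(1-y),\qquad (u,v)\in[0,1]^2.\]
Then $\square\Psi$ depends only on the values of $\Psi$ at the corners of the square, and we are free to change $\Psi$ elsewhere. Cut the square into the triangles $Z_0=\{u+v\le1\}$ and $Z_1=\{u+v\ge1\}$, and set
\[\Theta_0=ya+xb-xy,\qquad \Theta_1=a+b-1.\]
The affine function $\Theta_s$ agrees with $ab$ at the three vertices of $Z_s$, and $\Theta_1-\Theta_0=(1-x)(1-y)(u+v-1)$. Put $\Psi_s=\Theta_s^m\ell_1\cdots\ell_r$. The numerator of $\square\Psi$ is
\[\int_0^1\big(\partial_u\Psi_1|_{v=1}-\partial_u\Psi_0|_{v=0}\big)\,du.\]
We write the integrand as an integral in $v$ plus the jump at $v=1-u$, and divide by $(1-x)(1-y)$. This gives
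\begin{equation}\label{eq:three}
\square\Psi=\iint_{Z_0}\partial_a\partial_b\Psi_0\,du\,dv+\iint_{Z_1}\partial_a\partial_b\Psi_1\,du\,dv+m\int_0^1\big(\Theta_0^{m-1}\ell_1\cdots\ell_r\big)\big|_{(u,v)=(p,1-p)}\,dp,
\end{equation}
where the last term is absent if $m=0$.

Each $\Psi_s$ is a product of affine factors $L_i$. For each of them, $\eta_i=\partial_aL_i$ is a slope and $\partial_bL_i=\bar\eta_i$. Hence
\[\partial_a\partial_b\Psi_s=\sum_{i<j}(\eta_i\bar\eta_j+\bar\eta_i\eta_j)\prod_{l\ne i,j}L_l,\]
and the coefficients lie in $\cS$ by \eqref{eq:slopes}. With $f=h_d$, the factors take the following values at the vertices.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
L & (u,v)=(0,0) & (u,v)=(1,1) & (u,v)=(1,0)\\ \hline
f_xa+f_yb & d\,h_d & (d+1)h_{d-1} & f_x+yf_y\\
yf_ya+xf_xb & (d+1)\,xy\,h_{d-1} & d\,h_d & yf_y+xyf_x\\
\Theta_0 & xy & & y\\
\Theta_1 & & 1 & y
\end{array}\]
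The listed values at $(0,0)$ and $(1,1)$ lie in $\cS$. The value at $(1,0)$ is a combination of slopes with coefficients in $\cS$, and the value at $(0,1)$ is its bar. So the value at $(p,1-p)$ is a combination of the functions $p\gamma+(1-p)\bar\gamma$ with coefficients in $\cS$. By Lemma \ref{lem:avg}, the last term of \eqref{eq:three} is in $\cS$.

For the other two terms, parametrize $Z_s$ by $(u,v)=(1-t)(s,s)+t(p,1-p)$ with $t,p\in[0,1]$, so that $du\,dv=t\,dt\,dp$. Each factor becomes $(1-t)L|_{(s,s)}+t\,L|_{(p,1-p)}$. After expanding the products, the integrals over $t$ are positive numbers and the integrals over $p$ lie in $\cS$ by Lemma \ref{lem:avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $T_1,\ldots,T_r$ be the tangles in the beads, and abbreviate their polynomials to $N_i$ and $D_i$. Replacing $T_i$ by two horizontal arcs leaves a crossing. Replacing it by two vertical arcs leaves two upward strands, one of which has a curl. Lemma \ref{lem:sub} therefore gives, for $s=0,1$,
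\[F_s=\sum_{U\subseteq\{1,\ldots,r\}}\big[\,|U|+s\,\big]\prod_{i\in U}D_i\prod_{i\notin U}N_i
=\frac{q^{s/2}\prod_i(q^{1/2}D_i+N_i)-q^{-s/2}\prod_i(q^{-1/2}D_i+N_i)}{q^{1/2}-q^{-1/2}}.\]
It follows that for $s,s'\in\{0,1\}$,
\begin{equation}\label{eq:FF}
F_s(x)F_{s'}(y)=(xy)^{1/2}\,\square\big((x^{-1/2}a)^s(y^{-1/2}b)^{s'}\Psi\big),
\end{equation}
where
\[\Psi=\prod_i\big(x^{-1/2}aD_i(x)+N_i(x)\big)\big(y^{-1/2}bD_i(y)+N_i(y)\big).\]
For $\rho\in\cR$, set $E_\rho=x^{-1/2}\bar\rho\,a+y^{-1/2}\rho\,b$. With $f=h_d$ we have
\[E_{\bar\xi_d}=f_xa+f_yb,\qquad E_{\xi_d}=(xy)^{-1/2}(yf_ya+xf_xb),\]
so $E_\rho\in\cK$. The $i$th factor of $\Psi$ equals
\[N_i(x)N_i(y)+(xy)^{-1/2}D_i(x)D_i(y)\,ab+E_{N_i(x)D_i(y)},\]
which is in $\cK$ because $T_i$ is good. Thus $\Psi\in\cK$, and the first two assertions follow from \eqref{eq:FF} and Proposition \ref{prop:box}.

For the third, let $\rho_0=F_0(x)F_1(y)$. By \eqref{eq:FF} we have $\rho_0=x^{1/2}\,\square(b\Psi)$, so every monomial $x^iy^j$ of $\rho_0$ has $i-j\notin\ZZ$. For each $\rho\in\cR$, we also have
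\[\rho_0\rho+\bar\rho_0\bar\rho=(xy)^{1/2}\,\square(E_\rho\Psi)\in\cS.\]
Lemma \ref{lem:dual} now gives $\rho_0\in\cR$.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove two statements together, by induction on the construction of an admissible tangle:
\begin{itemize}
\item[\textbf{A:}] An admissible antiparallel tangle is good.
\item[\textbf{B:}] An admissible parallel tangle, rotated so that it points upward, is a good chain.
\end{itemize}
Special tangles satisfy \textbf{A} by Theorem \ref{thm:special}. A single crossing satisfies \textbf{B}, as two horizontal arcs form a good tangle with $(N,D)=(0,1)$. Neither statement is affected by rotations. It remains to check the three rules of Definition \ref{def:adm}.

\begin{claim}
Rule (a) produces a good tangle.
\end{claim}
\begin{claimproof}
Let $(N_1,D_1)$ and $(N_2,D_2)$ be the polynomials of the summands and $(N,D)$ those of the sum. Put $\rho_i=N_i(x)D_i(y)\in\cR$, $\alpha_i=N_i(x)N_i(y)\in\cS$ and $\kappa_i=D_i(x)D_i(y)\in\cS$. By \eqref{eq:sum},
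\begin{align*}
D(x)D(y)&=\kappa_1\kappa_2,\\
N(x)D(y)&=\kappa_2\rho_1+\kappa_1\rho_2,\\
N(x)N(y)&=\alpha_1\kappa_2+\kappa_1\alpha_2+(\rho_1\bar\rho_2+\bar\rho_1\rho_2).
\end{align*}
The first line is in $\cS$ and the second is in $\cR$. The third is in $\cS$ by Lemma \ref{lem:pair}.
\end{claimproof}

\begin{claim}
Rule (b) produces a rotated good chain.
\end{claim}
\begin{claimproof}
Both summands are parallel and point in the same horizontal direction. After a quarter turn, the sum is one good chain stacked on another.
\end{claimproof}

\begin{claim}
Rule (c) produces a good tangle or a rotated good chain.
\end{claim}
\begin{claimproof}
Let one summand be a crossing and call the other $T$. We may assume that the two joining strands run in opposite directions, since otherwise we are in case (b). The crossing then points up or down.

If $T$ is antiparallel, it is good, and the sum is a bead, possibly after a half turn. If $T$ is parallel, it points vertically in the direction opposite to the crossing, and the sum is antiparallel. After a half turn if necessary, $T$ is a good chain. The closure of the sum that defines $N$ is the closure of this chain with one more crossing. The closure that defines $D$ is the closure of the chain with a curl added. So $(N,D)=(F_1,F_0)$, and the sum is good by Theorem \ref{thm:chain}.
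\end{claimproof}

This establishes \textbf{A} and \textbf{B}. The polynomial $P$ of a closure of an admissible tangle is therefore either $N_T$ or $D_T$ for a good tangle $T$, or $F_0$ for a good chain. In each case $P(x)P(y)\in\cS$, so $P$ is log-concave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Divide the common Seifert circle into four consecutive arcs, so that the crossings of the inner summand that it meets lie on the first and third arcs, and those of the outer summand on the second and fourth. Some arcs may carry no crossings. Draw a simple closed curve that runs just outside the circle along the first and third arcs, and just inside it along the other two.

This curve separates the crossings of the two summands. It meets the projection only at the four division points, where the Seifert circle alternately enters and leaves the inner disc. Each side of the curve is thus a special antiparallel tangle, and on the sphere the projection is a closure of their sum. Theorem \ref{thm:main} applies by rule (a).
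\end{proof}

\section{Comments, Questions and Future Directions}

We close with the points at which our argument stops.

\begin{itemize}
\item \textbf{Good tangles:} Is every antiparallel tangle good? Every projection is a closure of an antiparallel tangle, so a positive answer would prove Conjecture \ref{conj}. Any new family of good tangles can be added to the generators in Definition \ref{def:adm} with no change in the proof of Theorem \ref{thm:main}.

\item \textbf{The remaining sum:} Definition \ref{def:adm} leaves out one kind of Conway sum, in which a summand is parallel and points vertically and neither summand is a single crossing. We have not been able to treat it, so our results do not cover all alternating arborescent links.

\item \textbf{More summands:} Theorem \ref{thm:special} compares a special diagram with its modification at one site. To reach all iterated Murasugi sums of length two, one would need to attach good tangles to an arbitrary special diagram at several sites at once. Proposition \ref{prop:box} does this for a closed two-strand braid with the sites next to its crossings. It would be interesting to find an analogue for every plane bipartite graph.

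\item \textbf{Longer sums:} A Murasugi sum of length $l$ splits into two tangles with $2l$ ends. We do not know what should replace the cone $\cR$ when $l\ge3$. Alternating closed $3$-braids with three or more blocks are a natural test case.
\end{itemize}

\end{document}
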